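\documentclass[11pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\r{\rho}
\def\ep{\varepsilon}
\def\bra{\langle}
\def\ket{\rangle}
\def\Cov{{\rm Cov}}
\def\Var{{\rm Var}}
\def\proof{\noindent{\it Proof.}\ }
\def\endpf{\hfill$\square$\medskip}

\begin{document}

\title[Exact kink distribution in TASEP with detachment and attachment]{The exact limiting distribution of a kink in the asymmetric simple exclusion process with detachment and attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the stationary distribution of the kink position in the open totally asymmetric simple exclusion process with detachment and attachment, without any decoupling assumption. When each of the $L$ sites has rates of order $1/L$, we prove that the kink is asymptotically Gaussian on the scale $\sqrt L$, and we find the variance in closed form. It differs from the accepted prediction of the domain wall theory. For equal rates of detachment and attachment it is always larger, by a factor that approaches two at the edge of the kink phase. When the sum of all rates is of order $1/L$, we prove for an arbitrary arrangement of sites that the kink is governed by a superposition of V-shaped potentials. The Brownian picture is thus exact for weak exchange of particles and needs a correction in the standard scaling.
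\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) is a lattice gas in which particles hop with a bias and no site holds more than one particle. Its stationary state between two reservoirs is known exactly \cite{DEHP,BE}, and its totally asymmetric version (TASEP) is the basic model of one-lane transport.

TASEP originates in the study of protein synthesis \cite{MGP}. Molecular motors can also leave and join their track. Parmeggiani, Franosch and Frey (PFF) therefore added detachment and attachment at every site, and found a phase in which a kink between a low and a high density is pinned inside the system \cite{PFF}.

Without detachment and attachment, the kink is described by the domain wall theory \cite{KSKS}. Its motion on the infinite line is understood rigorously \cite{FKS,FF}, and so is its stationary distribution in the open system \cite{BNW,SY}. Evans, Juh\'asz and Santen extended the domain wall theory to the PFF model by treating the kink as a random walker whose rates depend on the local densities \cite{EJS,JS}. This remains the standard description; see for example ref.~\cite{GF}. Mitsudo and Hayakawa argued that one site of detachment and attachment creates a V-shaped potential \cite{MH}. By superposition they treated any number of sites, and obtained the harmonic potential and a diffusion constant for the PFF model. These arguments are phenomenological. Hydrodynamic limits have been proved for related models with a source \cite{XZ}, but we know of no earlier proof of a limit law for the localized kink.

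In this paper we obtain that law. Let both rates equal $\Omega/L$, and let $\a$ and $\b$ be the entrance and exit rates. Throughout the kink phase, we prove that the kink position is asymptotically Gaussian with variance $\sigma^2L$, where
\begin{equation}\label{equal}
\fl \sigma^2=\frac{1}{4\Omega}\left[\frac1\Delta-\frac{1+(1-2\a)^2}{4(1-2\a)}-\frac{1+(1-2\b)^2}{4(1-2\b)}\right],\qquad \Delta=1-\a-\b-\Omega .
\end{equation}
This is strictly larger than the values predicted in refs.~\cite{EJS,JS,MH}. Theorem~\ref{thm1} also covers unequal rates. Theorem~\ref{thm2} proves the superposition of V-shaped potentials when the total rate is of order $1/L$.

Several ideas in the proof are borrowed. The transport of fluctuations along characteristics is known for conservative TASEP \cite{FF,Sep}, and the construction of the kink from two coupled systems goes back to ref.~\cite{FKS}. Lemma~\ref{lem1} adapts the method of Bal\'azs and Sepp\"al\"ainen \cite{BS} to a half-line with detachment and attachment. Lemma~\ref{lem2} is a microscopic argument in the spirit of the transport-collapse scheme \cite{Br}.

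The paper is arranged as follows. In section 2 we define the model, recall the domain wall prediction, and derive the two limit laws. In section 3 we compare them with the earlier formulae. Section 4 contains our conclusions.

\section{The kink distribution}

\subsection{The model and the domain wall picture}

Let $\eta_x\in\{0,1\}$ be the occupation of site $x=1,\dots,L$. We construct the dynamics from independent Poisson clocks. Each bond has a clock of rate 1, and a ring moves a particle across it to the right if the exclusion rule allows. The entrance clock has rate 1 and carries marks $V$ uniform on $[0,1]$; it fills site 1 if $V\le\a$. Likewise the exit clock empties site $L$ if its mark is at most $\b$. Each site has two \emph{Langmuir clocks}, which fill it at rate $w_a$ and empty it at rate $w_d$.

All processes below use the same clocks, with extra clocks for sites outside $[1,L]$. This coupling preserves the sitewise order. A site where two processes differ is called a discrepancy. Discrepancies move by nearest-neighbour steps, keep their order, and are destroyed by a Langmuir ring acting on both processes. Reflection combined with the exchange of particles and holes interchanges $\a\leftrightarrow\b$ and $w_a\leftrightarrow w_d$. We call this the mirror symmetry.

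As in ref.~\cite{BNW}, the kink position $X$ is the first minimizer of the height
\begin{equation}
H(x)=\sum_{y\le x}(2\eta_y-1),\qquad 0\le x\le L .
\end{equation}

Until section 2.5 we take $w_a=\Omega_a/L$ and $w_d=\Omega_d/L$, and write
\[
\fl K=\Omega_a+\Omega_d>0,\qquad \k=w_a+w_d,\qquad \chi(\r)=\r(1-\r),\qquad c(\r)=1-2\r .
\]
The macroscopic density obeys \cite{PFF,PRWKS}
\begin{equation}\label{ode}
c(\r)\,\r'(y)=\Omega_a-K\r .
\end{equation}
Let $\r_-$ and $\r_+$ be the solutions with $\r_-(0)=\a$ and $\r_+(1)=1-\b$. We assume that for some $x_s\in(0,1)$
\begin{equation}\label{phase}
\fl 0<\r_-<\case12\ \ {\rm on}\ [0,x_s],\qquad \case12<\r_+<1\ \ {\rm on}\ [x_s,1],\qquad \r_-(x_s)+\r_+(x_s)=1 .
\end{equation}
For $\Omega_a=\Omega_d=\Omega$ this is the whole kink phase, $|\a-\b|<\Omega<1-\a-\b$. We put $\r=\r_-$ on $[0,x_s)$, $\r=\r_+$ on $(x_s,1]$, and $\Delta=\r_+(x_s)-\r_-(x_s)$.

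The domain wall theory gives the kink the velocity $1-\r_--\r_+$ and, at $x_s$, the diffusion constant $(1-\Delta^2)/4\Delta$. Since $\r_-'(x_s)+\r_+'(x_s)=K$, it predicts the variance $\sigma_{\rm DW}^2L$, with
\begin{equation}\label{dw}
\sigma_{\rm DW}^2=\frac{1-\Delta^2}{4K\Delta}.
\end{equation}

Our derivation rests instead on counting particles. Let $y(t)\ge1$ be continuous and increasing, and put $\g=\lfloor y\rfloor$. Let $J_0$ count the entrances. Let $J_\g$ count the jumps across the bond $(\g,\g+1)$, minus the particles overtaken by $\g$. The number $n$ of particles on $[1,\g]$ satisfies
\begin{equation}\label{bal}
\rmd n=\rmd J_0-\rmd J_\g+(w_a\g-\k n)\,\rmd t+\sum_{x\le\g}\rmd m_x .
\end{equation}
Here $m_x$ is the martingale of Langmuir events at $x$, whose predictable quadratic variation grows at the rate $w_a(1-\eta_x)+w_d\eta_x$. We shall show that $J_\g$ fluctuates by much less than $\sqrt L$ when $\g$ follows a characteristic.

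Below, $C$ denotes positive constants independent of $L$, and `w.h.p.' means with probability tending to one.

\subsection{A homogeneous system}

A \emph{level} is a solution $k(t)$ of $\dot k=w_a-\k k$. Let $\xi^k$ be the process on the half-line $\{1,2,\dots\}$ whose entrance accepts the marks $V\le k(t)$. If it starts from the Bernoulli measure of density $k$, it has the Bernoulli law of density $k(t)$ at every time. Indeed, hopping and entrance preserve this measure, and the Langmuir clocks change its density according to the level equation. The same holds on a segment with exit rate $1-k(t)$. In this subsection $\k=0$ is allowed.

Entrances have intensity $k(1-\xi_1)$. Since the law is Bernoulli, they have intensity $(1-k)\xi_1$ when time is reversed. Thus $\rmd J_0-\chi(k)\rmd t$ equals $1-k$ times a forward martingale increment plus $k$ times a backward one. Burkholder's inequality gives, for $p\ge2$,
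\begin{equation}\label{mom}
\Big\bra\Big|J_0(s,t]-\int_s^t\chi(k)\Big|^p\Big\ket\le C_p(1+t-s)^{p/2}.
\end{equation}

A \emph{particle path} of $k$ is a trajectory that always sits on occupied sites of $\xi^k$ and crosses a bond only when its clock rings. A \emph{hole path} is defined in the same way with empty sites. A ring leaves the pair $(0,1)$ unchanged, which gives the following \emph{barrier property}. If $\xi^{k'}\ge\xi^k$, a discrepancy to the left of a particle path of $k$ stays to its left. If $\xi^{k'}\le\xi^k$, a discrepancy to the right of a hole path of $k$ stays to its right.

\begin{lemma}\label{lem1}
Put $\theta=11/16$. Let $T\ge1$ and $\k T\le C_0$, let $k$ stay in a compact set ${\cal I}\subset(0,1/2)$ during $[0,T]$, and let $\dot y=c(k)$. The following hold with constants depending only on ${\cal I}$ and $C_0$.

{\rm(i)} If $y(0)\ge1$, then $\Phi=\int_0^T\rme^{-\k(T-t)}\rmd J_\g(t)$ satisfies $\Var\,\Phi\le CT^\theta$.

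{\rm(ii)} Except with probability $C(T^\theta/u)^3$, no hole path that is at or to the left of $y$ at some time is later to the right of $y+u$, and no particle path that is at or to the right of $y$ at some time is later to the left of $y-u$.
\end{lemma}

\proof Consider the event that a hole path goes from $[1,x]$ at time 0 to the right of $x+\int_0^tc(k)+u$ at time $t$, or a particle path goes from $[x,\infty)$ to the left of $x+\int_0^tc(k)-u$. Let $b(T,u)$ be the supremum of its probability over sites $x$, times $t\le T$ and levels in ${\cal I}$. Put $\psi=1+\sum_{u\ge1}b(T,u)$. Paths move only at rings, so a Poisson bound gives $b\le C\rme^{-u/C}$ for $u\ge3T$, and $\psi\le CT$.

\emph{Step 1: $\Var\,\Phi\le C\psi$.} For a functional $F$, let $\nabla_{x,t}F$ be the mean change of $F$, through the evolution after $t$, when $\xi_x(t)$ is set to 1 rather than 0. Because the law is a product measure,
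\begin{equation}\label{cov}
\fl \Cov(\xi_x(t),F)=\chi\nabla_{x,t}F,\qquad \Cov(\rmd m_x(t),F)=\{w_a(1-k)+w_dk\}\nabla_{x,t}F\,\rmd t ,
\end{equation}
where in the first identity $F$ depends only on times from $t$ on. For the entrance martingale $J_0-\int k(1-\xi_1)$, the covariance is $\chi\nabla_{1,t}F\,\rmd t$.

Let $p(x,t)$ be the probability that the discrepancy created at $(x,t)$ is present and to the right of $\g(T)$ at time $T$. It is a hole path of a process conditioned on an event of probability at least $1/2$. Since $\g$ moves at a speed bounded below,
\begin{equation}\label{pp}
\sum_{x\le\g(t)}p(x,t)\le C\psi,\qquad \int_0^Tp(1,t)\,\rmd t\le C\psi .
\end{equation}

Define
\[
B_\le=\rme^{-\k T}\sum_{x\le\g(0)}\xi_x(0)+\int_0^T\rme^{-\k(T-t)}\sum_{x\le\g(t)}\rmd m_x .
\]
Define $B_>$ in the same way with the sites $\g<x\le R$, and let $A$ be the number of particles on those sites at time $T$. The balance equations on the two sides of $\g$ give, up to additive constants,
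\begin{equation}\label{two}
\Phi=\int_0^T\rme^{-\k(T-t)}\rmd J_0+B_\le-n(T)=A-B_>+\Phi_R .
\end{equation}
Here $\Phi_R$ is the weighted flux through the bond $(R,R+1)$. Its covariance with $\Phi$ vanishes as $R\to\infty$, because influence spreads at finite speed. In this limit, $\Var\,\Phi=\Cov(\Phi,A)-\Cov(\Phi,B_>)$.

In $\Cov(\Phi,A)$ we use the first expression in (\ref{two}). The variables $n(T)$ and $A$ are independent, and $\nabla_{x,t}A=p(x,t)$. So (\ref{cov}) and (\ref{pp}) bound this covariance by $C\psi$.

Next, (\ref{cov}) gives $|\Cov(\Phi,B_>)|\le2\sup_t|\sum_{x>\g(t)}\nabla_{x,t}\Phi|$. To bound this sum, replace $k(r)$ by the level $k(r)+\epsilon\rme^{-\k(r-t)}$ for $r\ge t$, keeping $\g$ fixed. We differentiate the mean of the part of $\Phi$ after time $t$ in two ways. The first uses the change of the initial density and entrance rate. The second uses $\bra\rmd J_\g\ket=\chi(k)\rmd r-k\,\rmd\g$. The result is
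\[
\fl \sum_x\nabla_{x,t}\Phi+\int_t^T\rme^{-\k(r-t)}(1-k)\nabla_{1,r}\Phi\,\rmd r=\rme^{-\k(T-t)}\int_t^T\{c(k)\rmd r-\rmd\g\}=O(1).
\]
For $x\le\g(t)$, the second expression in (\ref{two}) gives $\nabla_{x,t}\Phi=p(x,t)$. Hence (\ref{pp}) bounds the sum over $x>\g(t)$ by $C\psi$.

\emph{Step 2: a bound on $b$.} Take $C\le u\le t/C$, and consider hole paths. Let $k'(r)=k(r)-\delta\rme^{-\k r}$, where $2\int_0^t(k-k')=u$, so that $\delta$ is of order $u/t$. Couple $\xi^{k'}\le\xi^k$, and let $\g=\lfloor x+\int_0^rc(k')\rfloor$.

When the entrance removes a discrepancy, we keep it at site 0 and kill it there at rate $\k$. Let $S$ be the number of living discrepancies that are now to the right of $\g$ but began to its left or entered later, minus the number that began to its right and are now to its left. Then $\rmd S$ is the flux of discrepancies across $\g$, minus $\k S\,\rmd r$, plus a martingale increment due to killing. Therefore
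\[
S(t)=\Phi^k-\Phi^{k'}+M_t,\qquad \bra M_t\ket=0,\qquad \bra M_t^2\ket\le C\delta t .
\]
The last bound holds because the mean number of crossings of $\g$ is at most $C\delta t$.

Since $\chi(k)-\chi(k')-c(k')(k-k')=-(k-k')^2$, we have $\bra S(t)\ket\le-u^2/Ct$. By Step 1, $\Var\,S(t)\le C(\psi'+u)$, where $\psi'$ refers to a slightly larger compact set. If $S(t)<0$, the barrier property confines every hole path from $[1,x]$ to $[1,\g(t)]$ at time $t$.

For particle paths take $k'=k+\delta\rme^{-\k r}$. The mean of $S$ is then positive, and $S(t)>0$ provides the barrier. Chebyshev's inequality gives
\begin{equation}\label{bb}
b(T,u)\le CT^2(\psi'+u)/u^4 .
\end{equation}
Monotonicity in $u$ and the Poisson bound extend this to all $u\ge1$.

\emph{Step 3: iteration.} Suppose that $\psi\le CT^a$ for every compact set, with $a\ge2/3$. Summing the minimum of 1 and (\ref{bb}) gives $\psi\le CT^{(2+a)/4}$. From $a=1$ we reach $3/4$ and then $11/16$. This proves (i), and also $b(T,u)\le C(T^\theta/u)^3$.

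\emph{Step 4: all times at once.} Divide $[0,T]$ dyadically down to intervals of length between 1 and 2. Give generation $j$ the tolerance $u_j=2^{-j/6}u/C$, with $\sum u_j\le u/4$. Any time interval consists of two end pieces of length at most 2 and of dyadic intervals whose lengths first strictly increase and then strictly decrease. Give each end piece the tolerance $u/4$.

The tolerance accumulated before a given dyadic interval is then bounded by one of two deterministic numbers, one for each phase. We apply the bound on $b$ to every dyadic interval with these two starting points, and the Poisson bound to the end pieces. The failure probability is at most
\[
C\sum_j2^j(2^{-j}T)^{3\theta}u_j^{-3}+CT\rme^{-u/C}\le C(T^\theta/u)^3,
\]
because $3\theta>3/2$. \endpf

\subsection{The low density region}

Choose $x_s<x_1<x_2<x_3<1$ such that $\r_-$ extends to $[0,x_3]$ with values in $(0,1/2)$. Let $\eta^-$ be the stationary process on $[1,M]$, $M=\lfloor x_2L\rfloor$, whose last site is emptied at every ring of the bond $(M,M+1)$. We study it during $[-T_0,0]$, where $T_0=L\log^2L$.

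Let $k_s$ be the level with $k_s(s)=\a$, and put
\[
\Gamma(t)=\int_0^tc(k_0),\qquad y_s(t)=1+\Gamma(t-s),\qquad \Gamma(t_i)=x_iL .
\]
The curve $y_s$ is the characteristic leaving the entrance at time $s$. By (\ref{ode}), $k_s(t)=\r_-(\Gamma(t-s)/L)$. Fix $\ep>0$ so small that $k_0>\ep$ and $c(k_0)\ge2\ep$ on $[-\ep L,t_3]$, and that $2\ep<\min(x_2-x_1,x_3-x_2)$.

All the processes $\xi^k$ can be realized together by \emph{labels} $U_x\in[0,1]$, which are independent and uniform at time $-2T_0$. Between rings each label follows the level equation. A bond ring puts the smaller of its two labels on the right. An entrance ring replaces $U_1$ by $\min(U_1,V)$. Attachment resets a label to 0, and detachment resets it to 1. Then $\xi^k_x={\bf 1}\{U_x\le k\}$ is the process of section 2.2. This includes levels that start later from 0 or 1, where $\xi^k$ is empty or full.

On each site of $[1,M]$ we also place a \emph{token} of colour $\eta^-_x$, with the following rules.
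\begin{itemize}
\item At a ring of a bond inside $[1,M]$, tokens of different colours move as in $\eta^-$, and tokens of equal colour move with their labels.
\item A Langmuir ring replaces the token by a new one: a 1-token with label 0, or a 0-token with label 1.
\item An entrance ring that meets a 0-token replaces it by a new 1-token if $V\le\a$, and by a new 0-token if $\a<V<U_1$.
\item A ring of $(M,M+1)$ replaces the token at $M$ by a new 0-token.
\end{itemize}
The label under a 1-token can only jump down, and the label under a 0-token can only jump up. Hence a 1-token with label at most $k$ is a particle path of $k$ from then on, and a 0-token with label above $k$ is a hole path of $k$ from then on.

A token \emph{disagrees} with $k$ if its colour differs from the value of $\xi^k$ at its site. A token that disagrees has done so since its birth. During this time it is a hole path of $k$ if its colour is 1, and a particle path of $k$ if its colour is 0.

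\begin{lemma}\label{lem2}
Let $-T_0-t_1\le s\le0$ and $L^{7/10}\le z\le\ep^2L/4$. Except with probability $C(L^\theta/z)^3+CL^{-9/10}$, at most $Cz^2/L$ tokens disagree with $k_s$ within distance $z$ of $y_s$ at some time in $[s,s+t_1]$. At such times their labels are within $Cz/L$ of $k_s$.
\end{lemma}

\proof Put $a_0=4z/\ep$. We show that all these tokens were born at the entrance during $[s-a_0,s+a_0]$. The tokens present at time $-2T_0$ die at rate at least $\k$, so they are gone by time $s$ except with negligible probability. Tokens born from Langmuir rings after $s-a_0$ agree with $k_s$. Four classes remain.

(a) \emph{0-tokens born before $s-a_0$, or born at $M$ after that time.} If they disagree, they are particle paths of $k_s$. The curve $y_s-\Gamma(-a_0)$ starts from 1 at time $s-a_0$ and stays in $[y_s+8z,M]$. Each such token is at or to the right of this curve at time $s-a_0$ or at its birth. Lemma~\ref{lem1}(ii) with $u=z$ keeps it away from $y_s$.

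(b) \emph{1-tokens born at the entrance after $s+a_0$.} If they disagree, they are hole paths of $k_s$. They are born at or to the left of $y_s-\Gamma(a_0)\le y_s-8z$, and Lemma~\ref{lem1}(ii) applies again.

The other two classes are 1-tokens born before $s-a_0$ and 0-tokens born at the entrance after $s+a_0$. If $\a\ge\Omega_a/K$, then $k_s$ is non-increasing, and both classes agree with $k_s$ at birth. Suppose then that $\a<\Omega_a/K$, and put
\[
a_{j+1}=a_j+\ep\min(a_j,L),\qquad u_j=\case12\ep\min(a_j,L).
\]

(c) \emph{1-tokens born in $(s-a_{j+1},s-a_j]$.} Their labels at birth are at most $\a$, so they are particle paths of $k_{s-a_{j+1}}$. Apply Lemma~\ref{lem1}(ii) with tolerance $u_j$ to the curve
\[
1+\Gamma(t-s+a_{j+1})-\Gamma(a_{j+1}-a_j),\qquad s-a_j\le t\le s-a_{j+1}+t_3 .
\]
The curve starts from 1. For $t\ge s$ it exceeds $y_s+u_j$ by at least $\ep a_j/2\ge2z$. At its final time it exceeds $M+u_j$, so by then these tokens have been removed.

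(d) \emph{0-tokens born at the entrance in $(s+a_j,s+a_{j+1}]$.} They are hole paths of $k_{s+a_{j+1}}$. The curve
\[
1+\Gamma(t-s-a_{j+1})-\Gamma(a_j-a_{j+1}),\qquad t\ge s+a_j,
\]
starts from 1 and lies below $y_s-u_j-2z$. Lemma~\ref{lem1}(ii) with tolerance $u_j$ excludes them.

The failure probabilities sum to at most $C(L^\theta/z)^3+CL^{3\theta-3}\log^2L$. A disagreeing token born at the entrance in $[s-a_0,s+a_0]$ comes from a mark with $|V-\a|\le Cz/L$. The number of these marks is Poisson with mean $O(z^2/L)$, and has exponential tails. The bound on the labels follows from the direction of their jumps and the contraction of levels. \endpf

We need three consequences. First, consider the fluxes of $\eta^-$ and $\xi^{k_s}$ across $\g=\lfloor y_s\rfloor$. Their difference changes only when a disagreeing token crosses $\g$, or when two such tokens at $\g$ cease to disagree. The net contribution of each token is at most 2 in absolute value. Taking $z=L^{7/10}$, we find that w.h.p.
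\begin{equation}\label{flux}
\sup_{s\le t\le s+t_1}\big|J^{\eta^-}_\g(s,t]-J^{\xi}_\g(s,t]\big|\le CL^{2/5}.
\end{equation}

Second, fix a time and a point of $[1,x_1L]$. Hoeffding's inequality for $\xi^{k_s}$ shows that, with the probability given in Lemma~\ref{lem2},
\begin{equation}\label{win}
\Big|\sum_{x\in G}\{\eta^-_x-\r_-(x/L)\}\Big|\le Cz^2/L
\end{equation}
for all intervals $G$ within distance $z$ of that point.

Third, apply (\ref{win}) with $z=L^{9/10}$ on a grid of this spacing in space and time. The failure probabilities sum to $o(1)$, and between grid points the sums change by $O(L^{9/10})$. Thus w.h.p.
\begin{equation}\label{lln}
\sup_{-T_0\le t\le0}\ \sup_{x\le x_1L}\Big|\sum_{y\le x}\{\eta^-_y(t)-\r_-(y/L)\}\Big|\le CL^{9/10}.
\end{equation}

It remains to treat the noise at the entrance of $\eta^-$. Define the stationary process
\[
Y^-(t)=\int_{-\infty}^t\rme^{-\k(t-r)}\{\rmd J_0^{\eta^-}(r)-\chi(\a)\rmd r\}.
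\]

\begin{lemma}\label{lem3}
Up to an error of mean absolute value $O(L^{2/5})$, $Y^-(t)$ is a function of the entrance clock and the first $\ell=\lfloor L^{2/5}\rfloor$ bond clocks. Moreover $\bra|Y^-|\ket\le C\sqrt L$, and $Y^-/\sqrt L$ converges to a centred Gaussian of variance $\chi(\a)c(\a)/2K$.
\end{lemma}

\proof We first show that
\begin{equation}\label{one}
\bra\eta_1^-\ket\le\a+CL^{-3/5}.
\end{equation}
Apply Lemma~\ref{lem2} at time $s=0$, with $z$ a small multiple of $L$. Except with probability $CL^{-9/10}$, a 1-token at site 1 has label at most $k(0)$, for a level $k$ with $k(0)<1/2$ independent of $L$. If this token is younger than $\ell$, its label is at most $\a+\k\ell$, an event of probability $\a+\k\ell$.

Otherwise it is a particle path of $k$ during $[-\ell,0]$. Take a level $k'$ with a fixed value $k'(0)\in(k(0),1/2)$. By (\ref{mom}) with $p=4$, the net inflow of discrepancies between $\xi^{k'}$ and $\xi^k$ during $[-\ell,0]$ exceeds $\ell/C$, except with probability $C\ell^{-2}$. Those that entered and are still present would lie to the left of site 1. So at least $\ell/C$ of them were destroyed by Langmuir rings. The mean number destroyed is at most $\k\ell^2$, so this has probability at most $C\k\ell$. This proves (\ref{one}).

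Now introduce three more stationary processes with entrance rate $\a$. The process $\omega$ is the Bernoulli TASEP on the half-line without Langmuir clocks. The processes $\eta^\ell$ and $\omega^\ell$ live on $[1,\ell]$ with exit rate 1, with and without Langmuir clocks respectively.

The current of $\omega^\ell$ is $Z_{\ell-1}/Z_\ell$, where \cite{DEHP,BE}
\[
\sum_\ell Z_\ell z^\ell=\frac{\a}{(\a-v)(1-v)},\qquad v=\frac{1-\sqrt{1-4z}}2 .
\]
The only singularity in $|z|<1/4$ is a simple pole at $\chi(\a)$. Hence this current is $\chi(\a)+O(\rme^{-\ell/C})$.

The entrance counts of $\eta^\ell$ and $\omega^\ell$ differ by at most $\ell$ plus the number of Langmuir rings in $[1,\ell]$. Since $\eta^\ell\le\eta^-$, every entrance of $\eta^-$ is an entrance of $\eta^\ell$. The mean absolute difference of these two counts is therefore the difference of their means, which (\ref{one}) bounds. The same argument applies to $\omega^\ell\le\omega$. Thus over any time $r$, the four entrance counts differ in mean absolute value by at most $C(L^{2/5}+rL^{-3/5})$.

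Since $Y^-(t)=\int_0^\infty\k\rme^{-\k r}\{J_0(t-r,t]-\chi(\a)r\}\rmd r$, replacing $\eta^-$ by $\omega^\ell$ proves the first claim. Next, (\ref{bal}) and Lemma~\ref{lem1}(i) with $\k=0$ give
\begin{equation}\label{rep}
J_0^\omega(-r,0]-\chi(\a)r=\sum_{x\le c(\a)r}\{\omega_x(0)-\a\}+O(1+r^{\theta/2})
\end{equation}
in root mean square. Therefore $Y^-(0)$ equals $\sum_x\rme^{-\k x/c(\a)}\{\omega_x(0)-\a\}$ up to $O(L^{2/5})$. This is a sum of independent variables, and the other claims follow. \endpf

\subsection{Detachment and attachment at every site}

The mirror symmetry gives a stationary process $\eta^+$ on $[M',L]$, with $M'<x_1'L<x_sL$, and an exit noise $Y^+$. They satisfy the mirror images of the results above. On their common sites $\eta^-\le\eta^+$, by monotonicity.

Put $x_*=\lfloor x_sL\rfloor$. At time $-T_0$ we start $\eta$ equal to $\eta^-$ on $[1,x_*]$ and to $\eta^+$ on $(x_*,L]$. At time 0 it coincides with the stationary process, except with probability $L\rme^{-\k T_0}$.

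The configuration stays of the form
\begin{equation}\label{glue}
\eta_x=\eta_x^-\quad(x\le Q),\qquad \eta_x=\eta_x^+\quad(x>Q),
\end{equation}
as long as $Q$ remains in $(x_1'L,x_1L)$. Only a ring of the bond $(Q,Q+1)$ needs checking. If a particle jumps in $\eta^-$ but not in $\eta^+$, then $Q$ decreases by one. In the opposite case it increases by one. Otherwise it is unchanged.

Let $N$ be the total number of particles and $\bar N=L\int_0^1\r$. Integrating (\ref{ode}) gives $\chi(\a)-\chi(\b)+\Omega_a-\k\bar N=0$. While (\ref{glue}) holds, the boundary currents of $\eta$ are those of $\eta^\pm$. The balance equation then gives
\begin{equation}\label{total}
\fl N(t)-\bar N=Y^-(t)-Y^+(t)+\int_{-T_0}^t\rme^{-\k(t-r)}\sum_x\rmd m_x+\rme^{-\k(t+T_0)}I_0 ,
\end{equation}
where $I_0$ collects the initial values and is $O(L^{9/10})$ w.h.p. The first three terms on the right have mean absolute value $O(\sqrt L)$.

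Markov's inequality on a time grid of spacing $L^{9/10}$ shows that w.h.p. $|N-\bar N|\le CL^{9/10}$ until $Q$ leaves its interval. On the other hand, (\ref{lln}) gives
\[
N-\bar N=-L\int_{x_s}^{Q/L}(\r_+-\r_-)\,\rmd y+O(L^{9/10}).
\]
Hence w.h.p. $Q$ never leaves the interval, and
\begin{equation}\label{loc}
\sup_{-T_0\le t\le0}|Q(t)-x_*|\le CL^{9/10}.
\end{equation}

We now resolve the scale $\sqrt L$. Let
\begin{equation}\label{tau}
\tau(y)=\left|\int_y^{x_s}\frac{\rmd y'}{1-2\r(y')}\right|
\end{equation}
be the macroscopic time that a characteristic needs to go from $y$ to the kink. Let $\g_-$ be the characteristic leaving the entrance at time $s_-=-\tau(0)L$, and $\g_+$ the one leaving the exit at time $s_+=-\tau(1)L$. Both reach $x_*+O(1)$ at time 0. Before $s_\mp$ we put $\g_-=0$ and $\g_+=L$.

Let $n^-=\sum_{x\le x_*}\eta_x^-(0)$ and $n^+=\sum_{x>x_*}\eta_x^+(0)$. Integrate (\ref{bal}) for $\eta^-$ along $\g_-$. By (\ref{flux}) and Lemma~\ref{lem1}(i), the weighted flux across $\g_-$ may be replaced by its mean in the homogeneous system. Using (\ref{ode}) for the deterministic terms, we get
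\begin{equation}\label{left}
\fl n^--L\int_0^{x_s}\r=Y^-(0)-\rme^{-K\tau(0)}Y^-(s_-)+\int_{s_-}^0\rme^{\k t}\sum_{x\le\g_-}\rmd m_x^-+O(L^{2/5}).
\end{equation}
Here and below, error terms are bounded in probability. Subtracting (\ref{left}) and its mirror image from (\ref{total}) leaves
\begin{equation}\label{key}
\fl N(0)-n^--n^+=\rme^{-K\tau(0)}Y^-(s_-)-\rme^{-K\tau(1)}Y^+(s_+)+{\cal M}+O(L^{2/5}),
\end{equation}
where
\[
{\cal M}=\int_{-T_0}^0\rme^{\k t}\Big\{\sum_x\rmd m_x-\sum_{x\le\g_-}\rmd m_x^--\sum_{x>\g_+}\rmd m_x^+\Big\}.
\]

By (\ref{glue}) and (\ref{loc}), the terms of ${\cal M}$ outside $(\g_-,\g_+]$ cancel at all but $O(L^{9/10})$ sites. The site $yL$ lies between the two curves when $t<-\tau(y)L$. By (\ref{lln}), the predictable quadratic variation of ${\cal M}/\sqrt L$ therefore converges in probability to
\[
\frac1{2K}\int_0^1\rme^{-2K\tau(y)}q(y)\,\rmd y,\qquad q=\Omega_a(1-\r)+\Omega_d\r .
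\]

The jumps of ${\cal M}$ are bounded, and it is still a martingale if all bond and boundary clocks are revealed at the start. The martingale central limit theorem shows that ${\cal M}/\sqrt L$ is asymptotically Gaussian and independent of those clocks. By Lemma~\ref{lem3}, the two boundary terms are asymptotically Gaussian functions of disjoint sets of those clocks. So (\ref{key}), divided by $\sqrt L$, converges to a centred Gaussian with variance
\begin{equation}\label{var}
\fl \Delta^2\sigma^2=\frac1{2K}\left[\rme^{-2K\tau(0)}\chi(\a)c(\a)+\rme^{-2K\tau(1)}\chi(\b)c(\b)+\int_0^1\rme^{-2K\tau}q\,\rmd y\right].
\end{equation}

To return to the kink, use (\ref{win}) at time 0 around $x_*$, with $z=2^jL^{7/10}$. W.h.p., for all $|x-x_*|\le CL^{9/10}$, the sum of $\eta^\pm-\r_\pm(x_s)$ between $x_*$ and $x$ is $O(L^{2/5}+(x-x_*)^2/L)$. With (\ref{glue}) and (\ref{loc}) this gives
\[
N(0)-n^--n^+=-\{\Delta+o(1)\}(Q-x_*)+O(L^{2/5}),
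\]
so $Q-x_*=O(\sqrt L)$. Since $2\r_\pm(x_s)-1=\pm\Delta$, it also gives
\[
H(x)-H(Q)=\Delta|x-Q|+O(L^{2/5}+(x-Q)^2/L).
\]
By (\ref{lln}), $X$ lies in the range of this estimate. Hence $X-Q=O(L^{2/5})$.

Finally, (\ref{ode}) implies that on each branch
\[
\frac{\rmd}{\rmd y}\left\{\rme^{-2K\tau}c(\r)\chi(\r)\right\}=\rme^{-2K\tau}\left\{q-2\chi(\r)\r'\right\}.
\]
We use this to eliminate $q$ from (\ref{var}), and obtain our main result.

\begin{theorem}\label{thm1}
Assume (\ref{phase}). In the stationary state, $(X-x_sL)/\sqrt L$ converges in distribution to a centred Gaussian with variance
\begin{equation}\label{main}
\sigma^2=\frac{1-\Delta^2}{4K\Delta}+\frac1{K\Delta^2}\int_0^1\rme^{-2K\tau(y)}\r(1-\r)\,\r'(y)\,\rmd y ,
\end{equation}
where the integral excludes the jump at $x_s$. The kink is sharp on this scale: $H(x)-H(X)=\Delta|x-X|+O(L^{2/5})$ in probability, uniformly for $|x-x_sL|\le L^{7/10}$.
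\end{theorem}

\subsection{Weak detachment and attachment at arbitrary sites}

Now let $\a=\b<1/2$ and $\Delta=1-2\a$, and allow site-dependent rates $w_{a,x}$ and $w_{d,x}$. Assume that
\begin{equation}\label{weak}
L\sum_xw_{a,x}\delta_{x/L}\to\mu_a,\qquad L\sum_xw_{d,x}\delta_{x/L}\to\mu_d
\end{equation}
weakly, where $\mu_a$ and $\mu_d$ are finite measures with no mass at 0 or 1. This includes finitely many sites with rates of order $1/L$, and the PFF model with rates of order $1/L^2$.

In this subsection $\eta^-$ is the process on $[1,L]$ with exit rate $1-\a$, and $\eta^+$ is its mirror image, with entrance rate $1-\a$. The form (\ref{glue}) is now preserved for all times, with $0\le Q\le L$. An additional rule is that $Q$ moves from 0 to 1 when a particle enters $\eta^+$ but not $\eta$, and symmetrically at $L$. We take a stationary version of $(\eta^-,\eta^+,Q)$ and observe it for a time of order $L^2$.

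We compare $\eta^-$ with the Bernoulli process $\omega$ that has the same boundary rates and no Langmuir clocks. The open TASEP in the low density phase has mixing time $O(L)$ \cite{ES}. So does $\eta^-$, because with probability bounded below no Langmuir clock rings during such a time. Up to an event of vanishing probability, we may therefore assume that $\eta^-=\omega$ at time $-L^{3/2}$.

Put $\ell=L^{2/3}$, and let $\omega\le\xi\le\xi'$ be Bernoulli processes without Langmuir clocks, of fixed densities $\a<k<k'<1/2$. By (\ref{mom}) with large $p$ and Hoeffding's inequality, w.h.p. the flux of $\xi'$ exceeds that of $\xi$ by at least $\ell/C$, across every bond and in every time window of length $\ell$.

Suppose that at the start of a window $\eta^-$ and $\omega$ have at most $\log^2L$ discrepancies. Add to $\xi$ and $\xi'$ the particles needed to dominate $\eta^-$, and also the particles attached during the window. W.h.p. this changes each flux by $O(\log^2L)$. Every discrepancy between $\eta^-$ and $\omega$ is a particle path of the modified $\xi$. By the barrier property it advances by at least $\ell/C$ during the window, unless it disappears.

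Its lifetime is therefore at most $CL$. W.h.p. no period of this length contains more than $\log^2L$ Langmuir rings, so the supposition holds at all times by induction. Moreover, w.h.p. no path moves by more than $2\ell$ in a window. Thus each discrepancy spends a time $O(\ell)$ at any site, and it can reach site 1 only if it was born within $O(\ell)$ of the entrance. We draw three conclusions.
\begin{enumerate}
\item The partial sums of $\eta^-_x-\a$ are $o(L)$, uniformly in space and time.
\item The entrance counts of $\eta^-$ and $\omega$ differ by $o(L)$, because $\mu_a$ and $\mu_d$ have no mass at 0. As in Lemma~\ref{lem3}, both are within $o(L)$ of the count of the pure TASEP on the first $\ell$ sites, and of the count on the half-line. By (\ref{rep}), with tightness from (\ref{mom}), $\{J_0(0,tL^2]-\chi(\a)tL^2\}/L$ converges to a Brownian motion of variance $\chi(\a)\Delta t$.
\item At a site at macroscopic distance from the ends, the average of $\eta^-_x$ over a time of order $L^2$ tends to $\a$. Indeed, discrepancies occupy the site for a time $O(L\ell)$. Locally $\omega$ converges to the Bernoulli TASEP on the infinite line, which is ergodic because Bernoulli measures are extremal invariant \cite{Lig}.
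\end{enumerate}
The mirror images hold for $\eta^+$. The two Brownian motions come from disjoint sets of clocks, so they are independent. Their increments are independent of the past, since restarting a system of $\ell$ sites changes its count by at most $\ell$.

By (i), $N=(1-\a)L-\Delta Q+o(L)$ and $X=Q+o(L)$. The entrance count of $\eta$ is that of $\eta^-$ minus an increasing process that grows only when $Q=0$, and similarly at the exit. The Langmuir martingale is $O(\sqrt L)$. After rescaling, the Langmuir drift is Lipschitz in time.

The balance of $N$ thus shows that $Q(tL^2)/L$ solves, up to $o(1)$, a Skorokhod reflection problem on $[0,1]$. Its driving term is a Lipschitz process plus a Brownian motion of variance $2Dt$, where $D=\chi(\a)/\Delta$. The family is therefore tight. Any limit $Z$ spends zero time at each given point, by the occupation time formula, so atoms of $\mu_a$ and $\mu_d$ cause no ambiguity in the drift.

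By (iii), a site adds particles at the mean rate
\[
\case12(w_{a,x}-w_{d,x})\pm\case12\Delta(w_{a,x}+w_{d,x}),
\]
with the upper sign if it lies to the left of the kink. Hence $Z$ is a stationary reflected diffusion, $\rmd Z=-{\cal U}'(Z)\rmd t+\sqrt{2D}\,\rmd W$, where
\begin{equation}\label{pot}
\fl {\cal U}(y)=\frac12\int|y-y'|\,(\mu_a+\mu_d)(\rmd y')+\frac{\mu_a[0,1]-\mu_d[0,1]}{2(1-2\a)}\,y .
\end{equation}
This diffusion has a unique stationary law, which proves the following.

\begin{theorem}\label{thm2}
Let $\a=\b<1/2$ and assume (\ref{weak}). In the stationary state, $X/L$ converges in distribution to the law on $[0,1]$ with density proportional to $\exp[-{\cal U}(y)/D]$, where $D=\a(1-\a)/(1-2\a)$.
\end{theorem}

\section{Comparison with the domain wall theory}

For one site with $w_a=w_d=w$, the potential (\ref{pot}) is $w|x-x_0|$ in lattice units. For several sites it is the sum of such terms. Theorem~\ref{thm2} therefore confirms the potentials of ref.~\cite{MH} when the total rate is of order $1/L$, and extends their superposition to unequal and site-dependent rates.

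When the total rate is of order one, the first term of (\ref{main}) is the prediction (\ref{dw}). The second term is absent from the domain wall theory. It involves the density gradient along the whole of both characteristics, so it is not determined by the two densities at the kink. We interpret it as follows. Where $\r'>0$ the characteristics converge and compress the fluctuations that they carry, so the noise arriving at the kink is stronger than that of a Bernoulli measure. Doyon \etal have pointed out a related departure from local Gibbs fluctuations in the conservative TASEP with a non-uniform initial state \cite{DPSY}.

For $\Omega_a=\Omega_d=\Omega$ we have $\r'=\Omega$ and $\rme^{-K\tau}=\Delta/|1-2\r|$, and (\ref{main}) reduces to (\ref{equal}). With $g(v)=v+1/v$,
\begin{equation}
\sigma^2-\sigma_{\rm DW}^2=\frac{2g(\Delta)-g(1-2\a)-g(1-2\b)}{16\Omega}.
\end{equation}
This is positive, because $g$ decreases on $(0,1)$ and $\Delta$ is smaller than both $1-2\a$ and $1-2\b$. The ratio $\sigma^2/\sigma^2_{\rm DW}$ tends to 2 as $\Delta\to0$ at fixed $\a$ and $\b$.

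For $\a=\b$, ref.~\cite{MH} predicts the variance $D_{\rm MH}L/2\Omega$, where
\[
D_{\rm MH}=\frac{2\a(1-\a)+(1-2\a)\Omega}{2(1-2\a-\Omega)}.
\]
The constant that gives the true limit law is
\begin{equation}
2\Omega\sigma^2=D_{\rm MH}+\frac{\Omega\,\a(1-\a)}{(1-2\a)(1-2\a-\Omega)}.
\end{equation}
The two differ already at first order in $\Omega$. The simulation of the PFF model in ref.~\cite{MH} used $\a=0.1$ and $\Omega=0.02$. There the correction to the variance is only about 2\%, which is consistent with the agreement reported. For $\a=\b=0.2$ and $\Omega=0.3$, however, the exact value is $\sigma^2=11/6$. Ref.~\cite{MH} gives $25/18$ and the domain wall theory gives $91/72$, so the exact value is larger by 32\% and 45\% respectively.

\section{Conclusion}

We have derived the limiting distribution of the kink from the microscopic dynamics in two regimes. For weak exchange of particles at arbitrary sites, the superposition of V-shaped potentials is exact. In the PFF scaling the kink is Gaussian, but the variance predicted by the domain wall theory must be replaced by (\ref{main}).

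Our results do not cover a single site whose rates stay fixed as $L\to\infty$. Nor do they cover the part of the kink phase, present only for unequal rates, in which one branch of the profile starts from the density $1/2$.

\end{document}
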